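\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Analyticity of the Darcy Permeability of Random Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

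\begin{abstract}
We prove that the Darcy permeability of a random porous medium depends analytically on the law of its microstructure. The medium is a local function of independent random variables, and its large pores are assumed to be locally connected with high probability. No uniform bound is imposed on the size of the voids, the size of the solid walls or the narrowness of the throats. In every dimension $d\ge2$, the permeability of the random checkerboard is therefore real analytic in the porosity on the whole interval $(p_c,1)$, and that of the Poisson model of spherical pores is real analytic at every supercritical intensity. The proof places the Stokes cell problem at the end of a family of network problems with a complex contrast parameter. For small contrast, an average over a complex law is rewritten exactly as the expectation of a coercive network with complex coefficients. Analytic continuation in the contrast carries the resulting bound back to the Stokes problem.
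\end{abstract}

Classification: 35B27, 76S05, 60K35

\section{Introduction}

Slow viscous flow through a porous solid is described on large scales by Darcy's law, in which the microstructure appears only through the permeability tensor $\bK$. For periodic media the law was derived from the Stokes equations by L.~Tartar \cite{Tartar}, and G.~Allaire \cite{Allaire} extended the derivation to connected solids. For random media, J.~Rubinstein and S.~Torquato \cite{RT} gave variational principles for $\bK$, and A.~Beliaev and S.~Kozlov \cite{BK} proved a homogenization theorem. Much of the applied literature concerns the dependence of $\bK$ on the porosity \cite{Torquato}. This dependence is singular in the dilute limit, where H.~Brinkman \cite{Brinkman} predicted an expansion in fractional powers, and at the percolation threshold of the pores. It is natural to ask whether there are other singularities. Rare large voids and walls occur at every porosity, and rare regions are a known source of essential singularities in disordered systems.

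The same question has been studied for other effective coefficients. After the expansions of A.~Anantharaman and C.~Le Bris \cite{ALB} and J.-C.~Mourrat \cite{Mourrat}, M.~Duerinckx and A.~Gloria \cite{DG16} proved that uniformly elliptic homogenized coefficients are analytic under Bernoulli perturbations. They also obtained Gevrey regularity in the intensity of a Poisson process \cite{DG22} and studied the cluster expansion of the effective viscosity of suspensions \cite{DG23}. For supercritical percolation, A.~Georgakopoulos and C.~Panagiotis \cite{GP} showed that the density of the infinite cluster is analytic, and C.~Gu and W.~Zhao \cite{GZ} showed that the diffusivity is infinitely differentiable. For the permeability of the standard random models we know of no earlier proof even of differentiability. This problem degenerates in two ways: large walls block the flow, and large voids destroy the Poincar\'e inequality. In addition, the space of admissible velocities is itself random.

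Our aim is to show that no other singularity occurs. Theorem \ref{main} states that $\bK$ is analytic in the law of the medium under the hypotheses (H1)--(H3) below. Theorem \ref{models} then gives real analyticity, in every dimension $d\ge2$,
\begin{itemize}
\item for the random checkerboard, at every porosity $p\in(p_c,1)$;
\item for Poisson spherical pores, at every intensity above the percolation threshold;
\item for Poisson spherical grains, at every positive intensity below the percolation threshold of the grains;
\item for a periodic array whose obstacles are retained with probability $p$, at every $p\in(0,1]$.
\end{itemize}

The proof has two main tools. The first is analyticity in a contrast parameter, developed for conductivity by D.~Bergman \cite{Bergman}, K.~Golden and G.~Papanicolaou \cite{GoPa} and O.~Bruno \cite{Bruno}. For periodic inclusions, C.~Bi, M.~Y.~Ou and S.~Zhang \cite{BOZ} realized the no-slip cell problem as an endpoint of a complex family and used divergence-free extensions to continue past that endpoint. We use this technique with a different family. Extension constants are unbounded in our media, so the reference medium is a resistor network that retains all the defects of the pore space. The second tool is the representation of a complex measure by a probability measure on a complexified space, as in the work of L.~Salcedo \cite{Salcedo} and D.~Weingarten \cite{Weingarten}. We construct such a representation that preserves coercivity uniformly in the volume. The two resulting bounds are combined by the classical argument on separate analyticity, used in statistical mechanics by J.~Lebowitz and O.~Penrose \cite{LP}.

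Section \ref{sec:def} defines the medium and its permeability. Section \ref{sec:network} constructs the family of networks and proves analyticity in the contrast. Section \ref{sec:rep} contains the representation of complex laws and the main theorem. Section \ref{sec:models} checks the hypotheses for the four models.

Distances and diameters are taken in the maximum norm, balls are Euclidean, and the viscosity is $1$.

\subsection{Definition of the permeability of a random medium}\label{sec:def}

Let $d\ge2$, $Q=(0,1)^d$ and $Q_x=x+Q$. Let $\omega=(\omega_x)_{x\in\Z^d}$ be independent variables with common law $\mu$ on a measurable space $\Sigma$, and let $\theta_x$ denote the shifts. The pore space is an open set $F=F(\omega)\subset\R^d$ with $F(\theta_x\omega)=F(\omega)-x$. We assume that $F\cap\overline Q$ depends on a fixed finite set of the $\omega_x$, and that $\{B\subset F\}$ is an event for every compact $B$.

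Let $\cV$ be the space of random fields $u\in H^1_{\rm loc}(\R^d)^d$ such that
\[
u(y+x,\omega)=u(y,\theta_x\omega),\qquad \dv u=0,\qquad \E\int_Q\big(|u|+|\nabla u|^2\big)<\infty,
\]
and $\chi u\in H^1_0(F)^d$ for every $\chi\in C_c^\infty(\R^d)$. The permeability is defined by the stationary cell problem in variational form:
\begin{equation}\label{defK}
\ell\cdot\bK(\mu)\ell=\sup_{u\in\cV}\ \E\int_Q\big(2\,\ell\cdot u-|\nabla u|^2\big),\qquad \ell\in\R^d .
\end{equation}
Proposition \ref{limit} identifies it with the limit of the permeabilities of large periodic samples.

Let $F_L$ be the union of the components of $F$ of diameter greater than $L$. The hypotheses on $\mu$ are the following.
\begin{enumerate}
\item[(H1)] With positive probability, $Q\setminus F$ has positive volume.
\item[(H2)] Almost surely, every point of $\R^d$ has arbitrarily small open neighborhoods whose intersection with $F$ is a finite union of Lipschitz domains.
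\item[(H3)] With probability tending to $1$ as the integer $L\to\infty$, the set $F_L$ meets $(0,L)^d$, and $F_L\cap(-L,2L)^d$ lies in a single component of $F\cap(-3L,4L)^d$.
\end{enumerate}
No bound on the Lipschitz constants in (H2) is required. From now on $\ell$ is a fixed unit vector.

\section{Reduction of the Stokes flow to a network with a contrast parameter}\label{sec:network}

\subsection{Good cells and clusters}

Group the variables $\omega_x$ into blocks of a large side $L$ and shrink space by the factor $L$, keeping the same notation. This multiplies $\bK$ by $L^{-2}$. Indeed, a field that is stationary only under $L\Z^d$ can be averaged over $L^d$ shifts without decreasing the concave functional in \eqref{defK}. After this change, $F\cap\overline{Q_x}$ depends only on the $\omega_y$ with $|y-x|\le1$.

For a set $A$ of sites, let $A^k$ be the set of sites within distance $k$ of $A$, and let $Q(A)$ be the interior of $\bigcup_{x\in A}\overline{Q_x}$. We write $Q_x^k=Q(\{x\}^k)$. Let $F'$ be the union of the components of $F$ of diameter greater than $1$. The set $F'\cap Q_x^k$ is determined by $F\cap Q_x^{k+2}$.

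Given $M$, a site $x$ is \emph{good} if the two conditions below hold, and \emph{bad} otherwise.
\begin{enumerate}
\item[(G1)] Both $Q_x\setminus F$ and $Q_x\cap F'$ have volume at least $1/M$.
\item[(G2)] For each $g\in L^2(F'\cap Q_x^1)$ of integral zero, extended by zero, there is $w\in H^1_0(F'\cap Q_x^3)^d$ with $\dv w=g$ and $\norm{\nabla w}\le M\norm g$.
\end{enumerate}
Unmarked norms are $L^2$ or $\ell^2$ norms, and a set in the subscript indicates restriction to that set. Goodness of $x$ depends only on the variables in $\{x\}^6$. All events and operators below are measurable, because a space $H^1_0(F'\cap U)$ is the closed span of those members of a fixed countable family of test functions that are supported in $F'\cap U$.

\begin{lemma}\label{good}
If $\mu$ satisfies {\rm(H1)--(H3)} and $q>0$, then $L$ and $M$ can be chosen so that $\PP(0\text{ is bad})\le q/2$.
\end{lemma}

\begin{proof}
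By (H1), independence and (H3), we can choose $L$ so that the following holds with probability at least $1-q/4$: both sets in (G1) have positive volume, and $F'\cap Q_0^1$ lies in one component of $F'\cap Q_0^3$. By (H2) and compactness, $F'\cap Q_0^1$ is covered by finitely many Lipschitz domains that meet it and lie in $F'\cap Q_0^3$. Joining them by chains of balls gives a connected finite union of Lipschitz domains in $F'\cap Q_0^3$. On such a domain the divergence has a bounded right inverse from mean-zero $L^2$ functions to $H^1_0$ \cite[Theorem III.3.1]{Galdi}. Thus on this event (G1) and (G2) hold almost surely for some finite $M$. It remains to take $M$ large.
\end{proof}

The number $q$ will be subject to finitely many smallness conditions, each depending only on $d$. We fix $q$, and then $L$ and $M$. The symbols $\lesssim$ and $\asymp$ allow constants depending on $d$ and $M$. A probability law on $\Sigma$ is \emph{admissible} if under it $\PP(0\text{ is bad})\le q$.

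Except in Section \ref{sec:limit} we work on $\LL=(\Z/N\Z)^d$ and $\T=(\R/N\Z)^d$, extending $\omega\in\Sigma^\LL$ periodically. The period $N$ is large in terms of $d$ and $M$.

A set of sites is \emph{linked} if it is connected by steps of length at most $20$. A \emph{cluster} is a maximal linked set of bad sites. For distinct clusters $C$ the sets $C^9$ are disjoint, and the sites of $C^9\setminus C$ are good. Put $s_x=|C|$ if $x\in C^9$ for a cluster $C$, and $s_x=0$ otherwise. At most $\nu^s$ linked sets of size $s$ contain a given site, where $\nu=3\cdot41^d$. Every set $A$ contains at least $|A|/25^d$ sites at mutual distances greater than $12$. Hence, for an admissible law,
\begin{equation}\label{peierls}
\PP(\text{all sites of $A$ are bad})\le q^{|A|/25^d},\qquad
\PP(s_0=s)\le19^d\nu^sq^{s/25^d}\quad(s\ge1).
\end{equation}
In particular, any exponential moment of $s_0$ whose rate is fixed in terms of $d$ is bounded uniformly in $N$, once $q$ is small.

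We use two types of index, both called \emph{atoms}. An atom of the first type is a site $x$, and it is \emph{active} if all sites of $\{x\}^5$ are good. An atom of the second type is a linked set $C$, and it is \emph{active} if it is a cluster. Their patches are
\[
U_x=Q_x^4,\qquad U_C=Q(C^9).
\]
Each cell lies in at most $9^d+1$ active patches.

\subsection{Function spaces}

A bond $b=(x,x+\mathbf i_k)$ of $\LL$ is \emph{based} at $x$, and is \emph{good} if both its endpoints are good. A real function $e$ on bonds is \emph{closed} if its circulation around each plaquette vanishes. Let $\cG$ be the space of discrete gradients $\nabla\phi$ of functions on $\LL$, and let $e_0$ be the closed field with value $\ell_k$ on the bonds in direction $k$. For $u\in H^1(\T)^d$, let $J_b(u)$ be the flux of $u$ through the face crossed by $b$, and put
\[
f_e(u)=\sum_be_bJ_b(u),\qquad m_x(u)=\int_{Q_x}\dv u .
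\]
Summation by parts gives the first identity below. The second holds because a divergence-free field has the same flux through parallel sections of $\T$:
\begin{equation}\label{parts}
f_{\nabla\phi}(u)=-\sum_x\phi_xm_x(u),\qquad\qquad f_{e_0}(u)=\int_\T\ell\cdot u\quad\text{if }\dv u=0 .
\end{equation}

Let $\cB_a$ be the set of bonds joining two cells of the patch $U_a$. For a cluster $C$, let $\cB_C^*$ be the set of bonds with an endpoint in $C$. Let $\cK_C$ be the space of closed fields supported in $\cB_C^*$, and $\Pi_C$ the orthogonal projection onto it. For good $x$, let $\psi_x$ be the indicator of $F'\cap Q_x$, normalized to have integral $1$.

We now allow one source of fluid in each good cell. Let $Z$ be the space of $u\in H^1_0(F')^d$ such that
\begin{equation}\label{defZ}
\dv u=\sum_{x\text{ good}}m_x(u)\psi_x,\qquad f_k(u)=0\quad\text{for every cluster $C$ and every }k\in\cK_C .
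\end{equation}
If there is no good site, we set $Z=\{0\}$ instead. By (G1),
\begin{equation}\label{poinc}
\norm u_{Q_x}\lesssim\norm{\nabla u}_{Q_x}\qquad\text{for good $x$ and }u\in H^1_0(F')^d,
\end{equation}
so $\norm{\nabla u}$ is a Hilbert norm on $Z$. Define $G_e\in\nabla Z$ by
\[
\int_\T G_e:\nabla u=f_e(u)\qquad\text{for all }u\in Z .
\]

For an active atom $a$, let $Z_a=Z\cap H^1_0(F'\cap U_a)^d$. Let $P_a$ be the orthogonal projection of $L^2(\T)^{d\times d}$ onto $\nabla Z_a$, and put $R_ae=P_aG_e$. Thus $R_ae$ represents $f_e$ on $Z_a$. It is supported in $U_a$ and depends on $e$ only through its values on $\cB_a$. Writing $\mathbf 1$ for multiplication by the indicator of a set of bonds, we also put
\begin{align*}
X_x&=0, & D_x&=\mathbf 1_{\{\text{bonds based at }x\}},\\
X_C&=\Pi_C+R_C^*R_C-\mathbf 1_{\cB_C^*}, & D_C&=\mathbf 1_{\{\text{good bonds based in }C^5\}}+R_C^*R_C .
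\end{align*}
For an inactive atom these operators are zero. For a field supported in $U_a$, the conditions in \eqref{defZ} that concern other cells or other clusters hold automatically. Therefore the activity of $a$ and the tuple
\[
Y_a=(X_a,D_a,P_a,R_a,R_a^*)
\]
depend only on the variables in $S_a$, where $S_x=\{x\}^{26}$ and $S_C=C^{26}$. Each $S_a$ is connected for nearest-neighbor adjacency. We write $Y=(X,D,P,R,R^*)=\sum_aY_a$. Then $Re=PG_e$, and
\begin{equation}\label{beta}
\ip{De}e=\norm e_{\text{good}}^2+\sum_C\norm{R_Ce}^2,\qquad
\beta(e):=\ip{(I+X)e}e=\ip{De}e+\sum_C\norm{\Pi_Ce}^2,
\end{equation}
with sums over clusters. The form $\beta$ is the energy of the reference network.

\begin{lemma}\label{decomp}
Every $u\in Z$ is a sum over active atoms of fields $u_a\in Z_a$ such that $\norm{\nabla u_a}_{Q_y}\lesssim\norm{\nabla u}_{Q_y^3}$ for every $y$.
\end{lemma}

\begin{proof}
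Take a partition of unity made of translates $\chi_x\in C_c^\infty(Q_x^1)$, and put $\chi_C=\sum_{x\in C^5}\chi_x$. The functions $\chi_a$ with $a$ active sum to $1$. For good $y$ and $v\in H^1_0(F')^d$, let $W_yv$ be the solution of least Dirichlet norm in (G2) for
\[
g=\mathbf 1_{Q_y}\dv v-m_y(v)\psi_y .
\]
The map $W_y$ is linear and vanishes on $Z$. Hence the fields
\begin{equation}\label{ua}
u_a=\chi_au-\sum_{y\text{ good}}W_y(\chi_au)
\end{equation}
sum to $u$. Only cells on which $\chi_a$ is not constant contribute to the sum in \eqref{ua}. They lie in $\{x\}^1$ if $a=x$, and in $C^6\setminus C^4$ if $a=C$, so they are good. It follows that $u_a\in H^1_0(F'\cap U_a)^d$ and that $u_a$ satisfies the first condition in \eqref{defZ}. On $Q(C^1)$ we have $u_C=u$, and all the other $u_a$ vanish. This gives the second condition. The estimate follows from (G2) and \eqref{poinc}.
\end{proof}

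\begin{lemma}\label{equiv}
The spectrum of $P$ on $\nabla Z$ lies in a compact subinterval of $(0,\infty)$ that depends only on $d$ and $M$. For closed $e$ we have $\norm{G_e}^2\asymp\ip{De}e$.
\end{lemma}

\begin{proof}
The patches have bounded overlap, which bounds $P$ from above. The lower bound is the usual consequence of a stable decomposition \cite{Lions}: for $u\in Z$,
\[
\norm{\nabla u}^2=\sum_a\ip{P_a\nabla u}{\nabla u_a}\lesssim\ip{P\nabla u}{\nabla u}^{1/2}\norm{\nabla u}.
\]
In particular $\norm{G_e}^2\asymp\sum_a\norm{R_ae}^2$. For an active site $x$, all bonds of $\cB_x$ are good, and the trace inequality in $H^1_0(U_x)$ gives
\begin{equation}\label{Rx}
\norm{R_xe}\lesssim\norm e_{\cB_x}.
\end{equation}
It remains to show that $\norm e_{\text{good}}\lesssim\norm{G_e}$. For a good bond $b=(x,y)$, conditions (G1) and (G2) give $w\in H^1_0(F'\cap Q_x^3)^d$ with $\dv w=\psi_x-\psi_y$ and $\norm{\nabla w}\lesssim1$. A closed field $e$ is a gradient on $\{x\}^3$, so $f_e(w)=e_b$ by \eqref{parts}. Applied to the elements of $\cK_C$, this identity shows that $w\in Z$. Hence $|e_b|\lesssim\norm{G_e}_{Q_x^3}$, and we square and sum over $b$.
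\end{proof}

The next estimate loses a factor exponential in the size of the cluster. Its base does not depend on $M$, so the loss can be offset by the choice of $q$.

\begin{lemma}\label{defect}
There is $\kappa=\kappa(d)\ge2$ such that, for every cluster $C$ and every closed $e$, the form
\[
\alpha_C(e):=\norm e^2_{\cB_C}+\ip{X_Ce}e=\norm e^2_{\cB_C\setminus\cB_C^*}+\norm{\Pi_Ce}^2+\norm{R_Ce}^2
\]
satisfies $\kappa^{-|C|}\norm e_{\cB_C}^2\le\alpha_C(e)\le\kappa^{|C|}\norm e_{\cB_C}^2$.
\end{lemma}

\begin{proof}
Let $s=|C|$. If $C^9\ne\LL$, each cell of $U_C$ is joined to a cell outside $U_C$ by a path of at most $19^ds$ steps. Comparing cell averages along these paths gives
\begin{equation}\label{poincC}
\norm u^2\le c(d)\,s^2\norm{\nabla u}^2,\qquad u\in H^1_0(U_C)^d .
\end{equation}
If $C^9=\LL$ and there is a good cell, the same argument and \eqref{poinc} give $\norm u^2\lesssim s^2\norm{\nabla u}^2$ on $Z_C$. In that case $s\ge(N/19)^d$, so the constant is at most $2^s$ for large $N$. If there is no good cell, $R_C=0$. Since $\sum_bJ_b(u)^2\le c(d)\norm u_{H^1}^2$, the upper bound follows in each case.

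For the lower bound we use an integrality argument familiar from \cite{Luck}. Let $T$ be the matrix sending a field on $\cB_C^*$ to its plaquette circulations, so that $\ker T=\cK_C$. It has integer entries and at most $2ds$ columns, and $\norm T^2\le8d$. The product of the nonzero eigenvalues of $T^*T$ is a positive integer, so each of them is at least $(8d)^{-2ds}$. Let $e^*=\mathbf 1_{\cB_C^*}e$. Every plaquette that contains a bond of $\cB_C^*$ has all its bonds in $\cB_C$. Since $e$ is closed, $\norm{Te^*}^2\le8d\norm e^2_{\cB_C\setminus\cB_C^*}$. Therefore
\[
\norm{e^*}^2-\norm{\Pi_Ce}^2=\norm{e^*-\Pi_Ce^*}^2\le(8d)^{2ds+1}\norm e^2_{\cB_C\setminus\cB_C^*}.\qedhere
\]
\end{proof}

Write $s_b=s_x$ when $b$ is based at $x$. Lemma \ref{defect} implies, for closed $e$,
\begin{equation}\label{weights}
\sum_b\kappa^{-s_b}|e_b|^2\le\beta(e)\le\sum_b\kappa^{s_b}|e_b|^2 .
\end{equation}

\subsection{Analyticity in the contrast parameter}

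We complexify all spaces and operators. Let $\Gamma$ be the orthogonal projection onto $\cG$. If $A$ is an operator on bond fields and $\Gamma A\Gamma$ is invertible on $\cG$, its effective energy is
\begin{equation}\label{eff}
\cE(A)=\ip{Ae_0}{e_0}-\ip{A(\Gamma A\Gamma)^{-1}\Gamma Ae_0}{e_0}.
\end{equation}
When $A$ is self-adjoint and positive on closed fields, this is the minimum of $\ip{Ae}e$ over $e_0+\cG$. Suppose that a positive definite form $\beta'$ on closed fields satisfies
\begin{equation}\label{sector}
\beta'(e)\lesssim\operatorname{Re}\ip{Ae}e,\qquad|\ip{Ae}e|\lesssim\beta'(e).
\end{equation}
Then polarization and the Lax--Milgram lemma show that $\cE(A)$ exists and that $|\cE(A)|\lesssim\beta'(e_0)$.

Our family of networks is
\begin{equation}\label{Atau}
A_\tau=I+X+\tau\big(R^*(1-\tau+\tau P)^{-2}R-D\big),
\end{equation}
where the inverse is taken on $\nabla Z$, which contains the range of $R$. Call $\omega$ \emph{tame} if every cluster has fewer than $N/20$ sites.

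\begin{theorem}\label{contrast}
There is a bounded convex neighborhood $\cU\subset\mathbb C$ of $[0,1]$, depending only on $d$ and $M$, on which $\cE(A_\tau)$ is holomorphic for every $\omega$ and
\begin{equation}\label{realbound}
|\cE(A_\tau)|\lesssim\sum_x\kappa^{s_x}.
\end{equation}
Let $\omega$ be tame and let $e$ be the minimizer for $A_1$. Then $G_e=\nabla u$, where $u$ solves the periodic Stokes problem in $F$ with force $\ell$ and no slip, and
\begin{equation}\label{endpoint}
\cE(A_1)=\int_\T|\nabla u|^2=\int_\T\ell\cdot u\asymp\beta(e).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{beta} and the identity $Re=PG_e$,
\[
\ip{A_\tau e}e=\sum_C\norm{\Pi_Ce}^2+(1-\tau)\ip{De}e+\tau\ip{P^2(1-\tau+\tau P)^{-2}G_e}{G_e}.
\]
For closed $e$ and $\tau\in[0,1]$, this is comparable to $\beta(e)$ by Lemma \ref{equiv}. By the same lemma, its derivative in $\tau$ has modulus $\lesssim\beta(e)$ in a fixed neighborhood of $[0,1]$. Thus \eqref{sector} holds with $\beta'=\beta$ in a smaller neighborhood $\cU$. Holomorphy follows from \eqref{eff}, and \eqref{realbound} follows from \eqref{weights}.

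At $\tau=1$ the form is $\norm{G_e}^2+\sum_C\norm{\Pi_Ce}^2$. If $\omega$ is tame, each cluster misses a closed lattice line in each coordinate direction. The elements of $\cK_C$ then have zero periods, so $\cK_C\subset\cG$. Subtracting $\Pi_Ce$ from $e$ does not change $G_e$, by \eqref{defZ}. Hence the minimizer has $\Pi_Ce=0$ for all $C$, and it minimizes $\norm{G_e}^2$ over $e_0+\cG$.

Write $G_e=\nabla u$ with $u\in Z$. The Euler--Lagrange equation is $f_{\nabla\phi}(u)=0$ for all $\phi$, so $\dv u=0$ by \eqref{parts} and \eqref{defZ}. Every divergence-free $v\in H^1_0(F')^d$ belongs to $Z$, and
\[
\int_\T\nabla u:\nabla v=f_e(v)=f_{e_0}(v)=\int_\T\ell\cdot v .
\]
The components of $F\setminus F'$ play no role, since a divergence-free field in $H^1_0$ of a bounded open subset of $\R^d$ has integral zero. This is the weak Stokes problem, and the choice $v=u$ gives \eqref{endpoint}.
\end{proof}

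\subsection{The limit of large period}\label{sec:limit}

\begin{proposition}\label{limit}
For every admissible law $\mu$, the tensor $\bK(\mu)$ is finite and positive definite, and
\[
\lim_{N\to\infty}N^{-d}\,\E\,\cE(A_1)=\ell\cdot\bK(\mu)\ell .
\]
The limit is unchanged if the expectation is restricted to tame configurations.
\end{proposition}

\begin{proof}
\emph{Step 1: a stationary limit.} By \eqref{peierls}, the probability that $\omega$ is tame tends to $1$. By \eqref{realbound} and the Cauchy--Schwarz inequality, the other configurations contribute $o(1)$. Let $(u_N,e_N)$ be the pair of Theorem \ref{contrast} when $\omega$ is tame, and zero otherwise. It is covariant under translations of $\LL$. For $b$ based at $0$, \eqref{weights}, \eqref{realbound} and \eqref{endpoint} give
\begin{equation}\label{apriori}
\E\Big[\norm{\nabla u_N}_Q^2+\kappa^{-s_0}\norm{u_N}_Q^2+\kappa^{-s_0}|e_{N,b}|^2\Big]\lesssim N^{-d}\,\E\,\cE(A_1)\lesssim1 .
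\end{equation}
For the middle term we used \eqref{poinc} on good cells, and \eqref{poincC} for $\chi_Cu_N$ on clusters. Since $\E e_N\to e_0$, the Cauchy--Schwarz inequality and \eqref{apriori} also show that $N^{-d}\E\,\cE(A_1)\gtrsim1$.

Fix $r=r(d)\in(2d/(d+1),2)$, with conjugate exponent $r'$. By H\"older's inequality, $e_{N,b}$ and $\norm{u_N}_{H^1(Q)}$ are bounded in $L^r(\PP)$. Regard $(u_N,e_N)$ as a function on $\Sigma^{\Z^d}$ by periodizing the variables in a centered box. Along any subsequence we may extract a weak limit $(u,e)$, locally in space. It is stationary, as one sees by testing against bounded functions of finitely many $\omega_x$ and using translation invariance on $\LL$. Local linear constraints pass to the weak limit. Thus $u\in\cV$, $u$ vanishes outside $F'$, $e$ is closed with mean $e_0$, and
\begin{equation}\label{localeq}
\int\nabla u:\nabla w=f_e(w)\qquad\text{for every active atom $a$ of $\Z^d$ and every }w\in Z_a .
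\end{equation}
All clusters in $\Z^d$ are finite almost surely. Along the subsequence, $N^{-d}\E\,\cE(A_1)\to\E\int_Q\ell\cdot u$. It now suffices to prove
\begin{equation}\label{EL}
\E\int_Q\nabla u:\nabla v=\E\int_Q\ell\cdot v\qquad\text{for all }v\in\cV,
\end{equation}
because then $u$ attains the supremum in \eqref{defK}, whose value is $\E\int_Q\ell\cdot u$.

\emph{Step 2: proof of \eqref{EL}.} The integral of $v$ over each bounded component of $F$ is zero. Assigning such a component to the cell containing its barycenter and using stationarity, we see that the part of $v$ in $F\setminus F'$ has mean zero. So we may assume that $v$ vanishes outside $F'$. On $\Z^d$, each element of $\cK_C$ is the gradient of a finitely supported function, so $v$ satisfies \eqref{defZ}. Formula \eqref{ua} gives a covariant, locally finite decomposition $v=\sum_av_a$ with $v_a\in Z_a$.

Let $x_a$ be the lexicographically first site of $a$. Take $\eta\in C_c^\infty((-1,1)^d)$ with integral $1$, and put $\eta_n(x)=n^{-d}\eta(x/n)$. Write $e=e_0+\nabla\phi$, where $\phi$ has average zero on $\{|y|\le2n\}$. By \eqref{localeq}, \eqref{parts} and $\sum_am_y(v_a)=0$,
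\begin{equation}\label{divcurl}
\sum_a\eta_n(x_a)\Big(\int\nabla u:\nabla v_a-f_{e_0}(v_a)\Big)
=-\sum_y\phi_y\sum_a\big(\eta_n(x_a)-\eta_n(y)\big)m_y(v_a).
\end{equation}
By the ergodic theorem, the left side converges almost surely to the expectation of the sum of the brackets with $x_a=0$. Split each bracket into cells and bonds, and use stationarity to move each of these to the origin. The sums converge absolutely by the local estimate in Lemma \ref{decomp} and because $\E\norm v_{H^1(Q)}<\infty$. The limit is therefore
\[
\E\int_Q\nabla u:\nabla v-\sum_k\ell_k\,\E J_{(0,\mathbf i_k)}(v).
\]
Since $\E v$ is periodic and divergence free, the last sum equals $\E\int_Q\ell\cdot v$.

It remains to show that the right side of \eqref{divcurl} tends to zero. We have $m_y(v_a)=\int_{Q_y}\nabla\chi_a\cdot v$, which vanishes for bad $y$. By \eqref{poinc}, the stationary field
\[
\rho_y=\sum_a|x_a-y|\,|m_y(v_a)|\lesssim(1+s_y)\norm{\nabla v}_{Q_y}
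\]
belongs to $L^r(\PP)$. By \eqref{peierls} and the Borel--Cantelli lemma, almost surely only sites with $|y|\le2n$ contribute when $n$ is large. The right side is then at most a constant times
\[
\Big(n^{-d}\sum_{|y|\le2n}|\phi_y/n|^{r'}\Big)^{1/r'}\Big(n^{-d}\sum_{|y|\le2n}\rho_y^r\Big)^{1/r}.
\]
By the ergodic theorem the second factor is bounded, and the multilinear interpolation of $n^{-1}\phi(n\,\cdot)$ tends weakly to zero in $W^{1,r}((-2,2)^d)$. This space embeds compactly in $L^{r'}$ because $r>2d/(d+1)$. Hence the first factor tends to zero.
\end{proof}

\section{Representation of complex laws}\label{sec:rep}

Let $\sigma$ be a complex measure on $\Sigma$, with variation $|\sigma|$ and total variation norm $\norm\sigma$. We call $\sigma$ \emph{admissible} if
\[
\sigma(\Sigma)=1,\qquad\norm\sigma\le2,\qquad|\sigma|/\norm\sigma\text{ is an admissible probability law}.
\]
Taking absolute values in an integral against $\sigma^{\otimes\LL}$ loses a factor $\norm\sigma^{N^d}$. We avoid this loss by moving the phases from the measure into the coefficients of the network.

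\subsection{A positive representation}

To each atom we attach a function $\varphi_a$, holomorphic in the unit disk and continuous on its closure, and a point $w_a\in(0,1)$ with
\[
\varphi_a(0)=0,\qquad\varphi_a(w_a)=1 .
\]
For a site, take $\varphi_x(w)=\Lambda w$ and $w_x=1/\Lambda$, where $\Lambda=\Lambda(d)$ is chosen below. For a linked set, put $\delta=\kappa^{-|C|}/2$ and
\begin{equation}\label{lens}
\varphi_C(w)=\frac{(1+\delta)\zeta-\delta}{1+\zeta},\qquad
\zeta=\frac{\delta}{1+\delta}\Big(\frac{1+w}{1-w}\Big)^{1/2},\qquad
\frac{1+w_C}{1-w_C}=\Big(\frac{1+\delta}\delta\Big)^4 .
\end{equation}
Here $|\arg\zeta|\le\pi/4$. On the unit circle, the kernel $h_a(w)=\sum_{k\ge1}(w_a/w)^k$ is bounded in modulus by $H_a=w_a/(1-w_a)$, and
\[
H_x=\frac1{\Lambda-1},\qquad H_C\le81\,\kappa^{4|C|}.
\]
Let $dw$ denote the uniform probability measure on the circle. For $k\ge0$, Cauchy's formula gives
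\begin{equation}\label{cauchy}
\int\varphi_a^k\,dw=\mathbf 1_{\{k=0\}},\qquad\int\varphi_a^kh_a\,dw=\mathbf 1_{\{k\ge1\}},\qquad\int\varphi_a^k\overline{h_a}\,dw=0 .
\end{equation}

Let $S\subset\LL$ be nonempty and nearest-neighbor connected. A \emph{group on $S$} is a set $g$ of atoms such that the sets $S_a$, $a\in g$, have union $S$ and a connected intersection graph. Let $\Omega_g\subset\Sigma^S$ be the event that all atoms of $g$ are active, and put
\[
\pi_g=2\cdot4^{d|S|}\,|\sigma|^{\otimes S}(\Omega_g)\prod_{a\in g}H_a,\qquad\gamma=2\nu\kappa .
\]

\begin{lemma}\label{small}
If $\Lambda$ is large and $q$ is small in terms of $d$, then $\sum_{g\text{ on }S}\pi_g\le\gamma^{-|S|}$ for every admissible $\sigma$ and every $S$.
\end{lemma}

\begin{proof}
Put $p_x=1$ and $p_C=q^{|C|/25^d}$. Distinct clusters are disjoint, so \eqref{peierls} for $|\sigma|/\norm\sigma$ gives $|\sigma|^{\otimes S}(\Omega_g)\le2^{|S|}\prod_{a\in g}p_a$. Let $\Theta=12\gamma4^d$, and choose $\Lambda$ and $q$ so that
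\[
\frac{\Theta^{53^d}}{\Lambda-1}+81\sum_{s\ge1}\big(\nu\,\Theta^{53^d}\kappa^4q^{1/25^d}\big)^s\le1 .
\]
Since $|S_x|\le53^d$ and $|S_C|\le53^d|C|$, this implies $\sum_{a:S_a\subset S}\Theta^{|S_a|}H_ap_a\le|S|$. Also $|S|\le\sum_{a\in g}|S_a|$ for every group on $S$. Hence
\[
\sum_{g\text{ on }S}\ \prod_{a\in g}H_ap_a\le\Theta^{-|S|}\prod_{a:S_a\subset S}\big(1+\Theta^{|S_a|}H_ap_a\big)\le(3/\Theta)^{|S|},
\]
and $\sum_g\pi_g\le2(2\gamma)^{-|S|}\le\gamma^{-|S|}$.
\end{proof}

We construct a random tuple $\widetilde Y$ on an auxiliary probability space in three steps.
\begin{enumerate}
\item Each site independently chooses a subset of its $2d$ neighbors, uniformly among the $4^d$ possibilities. A connected set $S$ is \emph{present} if each $x\in S$ chose exactly its neighbors in $S$.
\item Independently for each present $S$, select the group $g$ on $S$ with probability $\pi_g$. With the remaining probability select nothing. Lemma \ref{small} makes this possible.
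\item Independently for each selected group, sample $\omega^S$ from $|\sigma|^{\otimes S}$ restricted to $\Omega_g$ and normalized. Let $\varepsilon(\omega^S)$ be the density of $\sigma^{\otimes S}$ with respect to $|\sigma|^{\otimes S}$, which has modulus one. Then sample points $(v_a)_{a\in g}$ of the unit circle with the joint probability density
\begin{equation}\label{density}
1+\operatorname{Re}\Big(\varepsilon(\omega^S)\prod_{a\in g}\frac{h_a(v_a)}{H_a}\Big).
\end{equation}
\end{enumerate}
Two present sets that share a site contain the same neighbors of that site, so they coincide by connectedness. Disjoint sets are present independently, each with probability $4^{-d|S|}$. The first step is thus an explicit hard-core process of the type studied by J.~Shearer \cite{Shearer}.

If $a$ belongs to a selected group on $S$, we call $a$ \emph{selected} and put $\xi_a=\varphi_a(v_a)$ and $\widetilde Y_a=\xi_aY_a(\omega^S)$. Otherwise we put $\widetilde Y_a=0$. Let
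\[
\widetilde Y=(\widetilde X,\widetilde D,\widetilde P,\widetilde R,\widetilde R')=\sum_a\widetilde Y_a,
\]
and write $\widetilde\E$ for the expectation. Note that $\widetilde R'=\sum\xi_aR_a^*$ is in general not the adjoint of $\widetilde R$.

\begin{lemma}\label{represent}
Let $\mathfrak p$ be a noncommutative polynomial in the five components of $Y$, with deterministic operator coefficients, whose values act on bond fields. Then
\[
\int\ip{\mathfrak p(Y)e_0}{e_0}\,d\sigma^{\otimes\LL}=\widetilde\E\,\ip{\mathfrak p(\widetilde Y)e_0}{e_0}.
\]
\end{lemma}

\begin{proof}
Expand both sides in atoms and consider one monomial. Let $k_a$ be the number of times the atom $a$ occurs in it. Divide $\{a:k_a\ge1\}$ into the components $g_1,\dots,g_m$ of the intersection graph of the sets $S_a$. These are groups on disjoint sets $S_1,\dots,S_m$. Since $\sigma(\Sigma)=1$, the left side is the integral of the monomial against
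\begin{equation}\label{target}
\bigotimes_{j=1}^m\mathbf 1_{\Omega_{g_j}}\sigma^{\otimes S_j}.
\end{equation}

On the right side, the monomial vanishes unless all its atoms are selected. Condition on everything except the points $v_a$. For a selected group $g$ containing at least one atom of the monomial, \eqref{cauchy} and \eqref{density} show that the conditional expectation of $\prod_{a\in g}\xi_a^{k_a}$ is
\[
\frac{\varepsilon(\omega^S)}{2\prod_{a\in g}H_a}\ \text{ if $k_a\ge1$ for all $a\in g$},\qquad0\ \text{ otherwise}.
\]
So there is a contribution only when the atoms of the monomial form a union of selected groups. These groups have connected intersection graphs and lie on disjoint sets, so they must be $g_1,\dots,g_m$. This selection has probability $\prod_j4^{-d|S_j|}\pi_{g_j}$. Multiplying it by the displayed factors and by the laws of the $\omega^{S_j}$ gives \eqref{target}.
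\end{proof}

\subsection{Analyticity of the permeability}

For a complex measure $\sigma$ and $\tau\in\cU$, put
\[
k_N(\sigma,\tau)=N^{-d}\int\cE(A_\tau)\,d\sigma^{\otimes\LL}.
\]

\begin{proposition}\label{complexbound}
There is $\tau_0>0$, independent of $N$, such that $|k_N(\sigma,\tau)|\lesssim1$ for every admissible complex measure $\sigma$ and every $|\tau|\le\tau_0$.
\end{proposition}

\begin{proof}
Define
\[
\widetilde A_\tau=I+\widetilde X+\tau\big(\widetilde R'(1-\tau+\tau\widetilde P)^{-2}\widetilde R-\widetilde D\big),
\]
with the inverse now taken on all of $L^2(\T)^{d\times d}$. We first check \eqref{sector} for every sample. The atoms of one selected group are active in a common configuration, and different groups lie on disjoint sets. Consequently the sets $\cB_C$ of the selected linked sets are disjoint, and the set $\cB_x$ of a selected site meets none of their sets $\cB_C^*$.

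Fix a closed field $e$ and a selected $C$. Write $n=\norm e_{\cB_C}^2$ and $\alpha=\alpha_C(e)$, the latter computed in $\omega^S$. Let $\zeta$ be the value in \eqref{lens} at $w=v_C$, and put $t=|\zeta|/(1+|\zeta|)$. The contribution of $\cB_C$ to $\ip{(I+\widetilde X)e}e$ is
\[
(1-\xi_C)n+\xi_C\alpha=\frac1{1+\zeta}\big[(1+\delta)n-\delta\alpha\big]+\frac\zeta{1+\zeta}\big[(1+\delta)\alpha-\delta n\big].
\]
By Lemma \ref{defect}, the brackets lie in $[n/2,3n/2]$ and $[\alpha/2,3\alpha/2]$. Their coefficients have arguments in $[-\pi/4,\pi/4]$, and moduli comparable to $1-t$ and $t$. So both the real part and the modulus of this contribution are comparable to
\[
\beta_C(e):=(1-t)n+t\alpha .
\]
Moreover $|\xi_C|\lesssim t+\delta(1-t)$, which gives $|\xi_C|\lesssim1$ and $|\xi_C|\alpha\lesssim\beta_C(e)$.

Let $\widetilde\beta(e)$ be the sum of the $\beta_C(e)$ over selected $C$, plus the sum of $|e_b|^2$ over the bonds outside their sets $\cB_C$. We have shown that $I+\widetilde X$ satisfies \eqref{sector} with $\beta'=\widetilde\beta$. Since $\beta_C(e)\ge\norm e^2_{\cB_C\setminus\cB_C^*}$, the form $\widetilde\beta$ controls $e$ on all bonds outside the selected sets $\cB_C^*$. Using \eqref{Rx}, $|\xi_x|=\Lambda$ and the bounded overlap of the patches, we obtain
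\[
\norm{\widetilde P}\lesssim1,\qquad\norm{\widetilde Re}^2+\norm{(\widetilde R')^*e}^2+|\ip{\widetilde De}e|\lesssim\widetilde\beta(e).
\]
Hence, for small $\tau_0$, the operator $\widetilde A_\tau$ is defined and satisfies \eqref{sector}. Thus $|\cE(\widetilde A_\tau)|\lesssim\widetilde\beta(e_0)$.

At most one present set contains $S_C$. By Lemma \ref{small}, $C$ is therefore selected with probability at most $\gamma^{-|C|}$. It follows that
\[
\widetilde\E\,\widetilde\beta(e_0)\le N^d+N^d\sum_{s\ge1}19^ds\,(\nu\kappa/\gamma)^s\lesssim N^d .
\]

It remains to show that $N^dk_N(\sigma,\tau)=\widetilde\E\,\cE(\widetilde A_\tau)$. Fix $N$. For small $\tau_0$, independent of $N$, the Neumann series for $(1-\tau+\tau P)^{-2}$ and $(1-\tau+\tau\widetilde P)^{-2}$ converge uniformly on $L^2$. If $A$ is either $A_\tau$ or $\widetilde A_\tau$, then $A$ is bounded and the real part of $\Gamma A\Gamma$ on $\cG$ is bounded below, by deterministic positive constants that may depend on $N$. For a small deterministic $c>0$, the series
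\[
(\Gamma A\Gamma)^{-1}=c\sum_{j\ge0}(I-c\,\Gamma A\Gamma)^j\qquad\text{on }\cG
\]
therefore converges uniformly. So $\cE(A_\tau)$ and $\cE(\widetilde A_\tau)$ are uniform limits of one sequence of polynomial expressions, evaluated at $Y$ and at $\widetilde Y$. Lemma \ref{represent} completes the proof.
\end{proof}

We return to the original length scale for the statement of the main result.

\begin{theorem}\label{main}
Let $z\mapsto\mu_z$ be holomorphic near $z_0\in\R$, with values in the complex measures on $\Sigma$ under the total variation norm. Suppose that $\mu_z$ is a probability measure for $z$ in a nondegenerate real interval $\mathcal I\ni z_0$, and that $\mu_{z_0}$ satisfies {\rm(H1)--(H3)}. Then $\bK(\mu_z)$ is finite and positive definite for $z\in\mathcal I$ near $z_0$, and it extends holomorphically to a complex neighborhood of $z_0$.
\end{theorem}

\begin{proof}
Choose $L$ and $M$ by Lemma \ref{good}, and let $\sigma_z=\mu_z^{\otimes L^d}$ be the law of a block. It is holomorphic in $z$ and has total mass $1$ by the identity theorem. Goodness depends on finitely many variables, so $\sigma_z$ is admissible for $z$ in a disk $\Delta$ centered at $z_0$. After shrinking $\mathcal I$, we may assume that it is a compact subinterval of $\Delta$.

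For each $N$, the function $k_N(\sigma_z,\tau)$ is holomorphic on $\Delta\times\cU$. By \eqref{realbound}, \eqref{peierls} and Proposition \ref{complexbound}, there is a constant $B$, independent of $N$, that bounds it on both sets
\[
\mathcal I\times\cU\qquad\text{and}\qquad\Delta\times\{|\tau|\le\tau_0\}.
\]
Let $\Psi$ map the unit disk conformally onto $\cU$ with $\Psi(0)=0$, let $w_*=\Psi^{-1}(1)$, and expand
\[
k_N(\sigma_z,\Psi(w))=\sum_{n\ge0}c_{N,n}(z)w^n .
\]
Cauchy's estimates give $|c_{N,n}|\le B$ on $\mathcal I$, and $|c_{N,n}|\le B\varrho^{-n}$ on $\Delta$ for some fixed $\varrho\in(0,1)$. Let $h$ be continuous on $\overline\Delta$, harmonic in $\Delta\setminus\mathcal I$, equal to $0$ on $\mathcal I$ and equal to $1$ on $\partial\Delta$. The maximum principle for $\log|c_{N,n}|$ gives
\[
|c_{N,n}(z)|\le B\varrho^{-nh(z)} .
\]
Since $h(z_0)=0$ and $|w_*|<1$, there is a disk $\Delta'$ about $z_0$ on which $\varrho^{-h(z)}|w_*|\le(1+|w_*|)/2$. The functions $k_N(\sigma_z,1)$ are then bounded on $\Delta'$ uniformly in $N$. By Proposition \ref{limit} they converge on $\mathcal I\cap\Delta'$ to $L^{-2}\,\ell\cdot\bK(\mu_z)\ell>0$. By Vitali's theorem they converge on $\Delta'$ to a holomorphic function. Polarization in $\ell$ gives the result for the tensor.
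\end{proof}

\section{Verification for the standard models}\label{sec:models}

Let $p_c$ be the threshold of site percolation on $\Z^d$. Let $\lambda_c$ be the percolation threshold for the union of unit balls centered at the points of a Poisson process of intensity $\lambda$.

\begin{theorem}\label{models}
Let $d\ge2$. In each of the following cases $\bK$ is positive definite and real analytic on the stated interval.
\begin{enumerate}
\item[(a)] \emph{Random checkerboard}, $p\in(p_c,1)$. Each closed unit cube is a pore independently with probability $p$, and $F$ is the interior of the union of the pores.
\item[(b)] \emph{Spherical pores}, $\lambda\in(\lambda_c,\infty)$. Here $F$ is the union of the open Poisson balls.
\item[(c)] \emph{Spherical grains}, $\lambda\in(0,\lambda_c)$. Here $F$ is the complement of the union of the closed Poisson balls.
\item[(d)] \emph{Diluted array}, $p\in(0,1]$. The set $O\subset Q$ is the closure of a Lipschitz domain, $Q\setminus O$ is connected, and each obstacle $x+O$ is present independently with probability $p$.
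\end{enumerate}
In {\rm(a)} and {\rm(b)}, $\bK$ vanishes below the threshold. Hence the threshold is the only point of $[0,1)$, respectively $[0,\infty)$, at which $\bK$ is not analytic.
\end{theorem}

\begin{proof}
The Bernoulli law is affine in $p$. The law of the Poisson process in a cell is $\exp(-\lambda)\sum_n\lambda^n\mathcal L_n/n!$, where $\mathcal L_n$ is the law of $n$ uniform points, so it is entire in total variation. It therefore suffices to check (H1)--(H3). Hypothesis (H1) is clear in all cases, and so are (H2) and (H3) in case (d).

In (a), the intersection of $F$ with a small open cube is a finite union of open boxes. In (b), its intersection with a small ball is a finite union of convex open sets. In (c), almost surely at most $d$ spheres pass through any point, and their normals there are linearly independent. In suitable smooth local coordinates, $F$ is then either empty or defined by the positivity of some of the coordinates. This proves (H2).

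For (H3) in (a) and (b) we use the following result of M.~Penrose and A.~Pisztora \cite{PP}; see also \cite[Chapters 9 and 10]{Penrose}. Consider supercritical site percolation or the supercritical Poisson model, restricted to the sites or centers in a cube of side $n$. For each small fixed $\epsilon>0$, with probability tending to $1$ there is exactly one connected component of diameter at least $\epsilon n$. Apply this to $(-2L,3L)^d$. For large $L$, each point of $F_L\cap(-L,2L)^d$ belongs to a component of the restricted model of diameter at least $L/2$. With high probability all these points are thus connected in $F\cap(-3L,4L)^d$. An unbounded component of $F$ meets $(0,L)^d$ with probability tending to $1$, so (H3) holds.

In (c), the diameter of the solid component of a point has an exponential tail for $\lambda<\lambda_c$ \cite[Chapter 3]{MR}. With probability tending to $1$, the finitely many solid components meeting the closure of $W=(-3L,4L)^d$ therefore all have diameter less than $L/10$. We use the Phragm\'en--Brouwer property: if a relatively closed subset of an open cube, or of $\R^d$, separates two points, then one of its components does \cite[Chapter II]{Wilder}. A component of $W\setminus F$ lies in a closed cube of side $L/10$, whose complement in $W$ is connected. Every point of $F_L\cap(-L,2L)^d$ is joined within $F\cap W$ to that complement. So no two such points are separated in $W$.

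To see that $F_L$ meets $(0,L)^d$, fill the holes of the solid components meeting $\overline W$. The resulting compact sets are nested or disjoint and have diameter less than $L/10$, so they cannot cover the connected set $(0,L)^d$. By the Phragm\'en--Brouwer property in $\R^d$, an uncovered point is joined to $\partial W$ in $F$, and so it belongs to $F_L$. This proves (H3) in case (c).

Finally, below the threshold in (a) or (b), all components of $F$ are bounded. As in Step 2 of Proposition \ref{limit}, every $v\in\cV$ then has mean zero, so $\bK=0$. A function that vanishes on one side of a point and is positive on the other is not analytic there.
\end{proof}

\section{Conclusion and future work}

The permeability of a random medium with locally connected large pores is an analytic function of the law of the medium. Large voids, large walls and narrow throats produce no singularity. For the random checkerboard and for spherical pores, this settles the question over the whole range of porosities below one. For the diluted array, it shows that the expansion about the periodic medium in the density of missing obstacles converges.

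For spherical grains in the plane, $\lambda_c$ is also the percolation threshold of the pore space \cite[Chapter 4]{MR}, so Theorem \ref{models}(c) covers the whole supercritical phase of the pores. For $d\ge3$, the range in which both the grains and the pores percolate is not covered. Theorem \ref{main} applies there at every intensity satisfying (H3), but we have not proved that percolation estimate. We also obtain no useful bound on the radius of convergence near the threshold, because $L$ and $M$ are chosen qualitatively. Both questions are left for future work.

\begin{thebibliography}{99}\small

\bibitem{Allaire} G.~Allaire, Homogenization of the Stokes flow in a connected porous medium, \emph{Asymptotic Anal.} 2 (1989), 203--222.

\bibitem{ALB} A.~Anantharaman and C.~Le Bris, A numerical approach related to defect-type theories for some weakly random problems in homogenization, \emph{Multiscale Model. Simul.} 9 (2011), 513--544.

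\bibitem{BK} A.~Yu.~Beliaev and S.~M.~Kozlov, Darcy equation for random porous media, \emph{Comm. Pure Appl. Math.} 49 (1996), 1--34.

\bibitem{Bergman} D.~J.~Bergman, The dielectric constant of a composite material: a problem in classical physics, \emph{Phys. Rep.} 43 (1978), 377--407.

\bibitem{BOZ} C.~Bi, M.~Y.~Ou and S.~Zhang, Integral representation of hydraulic permeability, arXiv:2101.11862.

\bibitem{Brinkman} H.~C.~Brinkman, A calculation of the viscous force exerted by a flowing fluid on a dense swarm of particles, \emph{Appl. Sci. Res. A} 1 (1949), 27--34.

\bibitem{Bruno} O.~P.~Bruno, The effective conductivity of strongly heterogeneous composites, \emph{Proc. Roy. Soc. London A} 433 (1991), 353--381.

\bibitem{DG16} M.~Duerinckx and A.~Gloria, Analyticity of homogenized coefficients under Bernoulli perturbations and the Clausius--Mossotti formulas, \emph{Arch. Ration. Mech. Anal.} 220 (2016), 297--361.

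\bibitem{DG22} M.~Duerinckx and A.~Gloria, A short proof of Gevrey regularity for homogenized coefficients of the Poisson point process, \emph{C. R. Math.} 360 (2022), 909--918.

\bibitem{DG23} M.~Duerinckx and A.~Gloria, \emph{On Einstein's Effective Viscosity Formula}, Mem. Eur. Math. Soc. 7, 2023.

\bibitem{Galdi} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GP} A.~Georgakopoulos and C.~Panagiotis, Analyticity results in Bernoulli percolation, \emph{Mem. Amer. Math. Soc.} 288 (2023).

\bibitem{GoPa} K.~Golden and G.~Papanicolaou, Bounds for effective parameters of heterogeneous media by analytic continuation, \emph{Comm. Math. Phys.} 90 (1983), 473--491.

\bibitem{GZ} C.~Gu and W.~Zhao, The diffusivity of supercritical Bernoulli percolation is infinitely differentiable, preprint, 2025.

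\bibitem{LP} J.~L.~Lebowitz and O.~Penrose, Analytic and clustering properties of thermodynamic functions and distribution functions for classical lattice and continuum systems, \emph{Comm. Math. Phys.} 11 (1968), 99--124.

\bibitem{Lions} P.-L.~Lions, On the Schwarz alternating method I, in \emph{First International Symposium on Domain Decomposition Methods for Partial Differential Equations}, SIAM, 1988, 1--42.

\bibitem{Luck} W.~L\"uck, Approximating $L^2$-invariants by their finite-dimensional analogues, \emph{Geom. Funct. Anal.} 4 (1994), 455--481.

\bibitem{MR} R.~Meester and R.~Roy, \emph{Continuum Percolation}, Cambridge University Press, 1996.

\bibitem{Mourrat} J.-C.~Mourrat, First-order expansion of homogenized coefficients under Bernoulli perturbations, \emph{J. Math. Pures Appl.} 103 (2015), 68--101.

\bibitem{Penrose} M.~D.~Penrose, \emph{Random Geometric Graphs}, Oxford University Press, 2003.

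\bibitem{PP} M.~D.~Penrose and A.~Pisztora, Large deviations for discrete and continuous percolation, \emph{Adv. in Appl. Probab.} 28 (1996), 29--52.

\bibitem{RT} J.~Rubinstein and S.~Torquato, Flow in random porous media: mathematical formulation, variational principles, and rigorous bounds, \emph{J. Fluid Mech.} 206 (1989), 25--46.

\bibitem{Salcedo} L.~L.~Salcedo, Representation of complex probabilities, \emph{J. Math. Phys.} 38 (1997), 1710--1722.

\bibitem{Shearer} J.~B.~Shearer, On a problem of Spencer, \emph{Combinatorica} 5 (1985), 241--245.

\bibitem{Tartar} L.~Tartar, Incompressible fluid flow in a porous medium: convergence of the homogenization process, appendix to E.~Sanchez-Palencia, \emph{Non-Homogeneous Media and Vibration Theory}, Springer, 1980.

\bibitem{Torquato} S.~Torquato, \emph{Random Heterogeneous Materials}, Springer, 2002.

\bibitem{Weingarten} D.~Weingarten, Complex probabilities on $\R^N$ as real probabilities on $\mathbb C^N$ and an application to path integrals, \emph{Phys. Rev. Lett.} 89 (2002), 240201.

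\bibitem{Wilder} R.~L.~Wilder, \emph{Topology of Manifolds}, American Mathematical Society, 1949.

\end{thebibliography}

\end{document}
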